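\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ug}{\underline{\mathfrak{g}}}
\newcommand{\uhat}[1]{\widehat{\underline{\mathfrak{#1}}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pr}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Dg}{\mathrm{Diag}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
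\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\irep}{\underline{\mathrm{Rep}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mi}{\mathrm{Mi}}
\newcommand{\ssN}{\mathrm{ss}_N}
\newcommand{\lb}[2]{\{{#1}\,{}_{\lambda}\,{#2}\}}

\title[A Short Proof of Feigin--Frenkel Duality in Complex Rank]{A Short Proof of Feigin--Frenkel Duality at the Critical Level in Complex Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Riesen's theorem that the center of the affine vertex algebra at the critical level in a Deligne category of Type $A$, $B$ or $C$ is the classical $\cW$-algebra of $\fr{gl}_\lambda$ or $\fr{po}_\lambda$. The main difficulty is to show that the center does not grow at special values of the rank. We observe that the leading term of the equation defining the center contains no closed loop, and so does not depend on the rank. This removes ultraproducts and positive characteristic from the argument. The proof treats the three types together, works over any commutative $\C$-algebra, and includes rank zero in Type $A$.
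\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\fr g$ be a complex reductive Lie algebra. The center of its affine vertex algebra at the critical level is a Poisson vertex algebra (PVA). Feigin and Frenkel \cite{FF} showed that it is the classical $\cW$-algebra of the Langlands dual:
\[
\fr z(\widehat{\fr g})\cong \cW({}^L\fr g).
\]
For the classical series, both sides make sense when the size of the matrices is a complex number. On the left one works in Deligne's categories \cite{Deligne}, following the program of Etingof \cite{Etingof}. On the right one uses pseudodifferential operators of complex order \cite{KZ}, which Khesin and Malikov \cite{KM} obtained by Drinfeld--Sokolov reduction from Feigin's Lie algebras $\fr{gl}_\lambda$ and $\fr{po}_\lambda$. Riesen \cite{Riesen} set up both sides as PVAs and proved that they are isomorphic. We know of no other proof.

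Our aim is to give a much shorter one. It differs from \cite{Riesen} in three ways.
\begin{enumerate}
\item We determine the center in every rank from one lemma about Brauer diagrams.
\item We compare the two sides inside finite-rank Heisenberg PVAs. The Poisson axioms are then inherited from finite rank, and no general theory of categorical vertex algebras or of Adler-type operators of complex order is needed.
\item We allow the rank to be any element of any commutative $\C$-algebra. In particular we include $\fr{gl}_0$, which is excluded in \cite{Riesen}.
\end{enumerate}

\subsection*{The affine side: why the center cannot jump}

An identity that is polynomial in the rank $\alpha$ can be checked at large integers. But the center is the kernel of a linear map that depends on $\alpha$, and a kernel can be larger at special values. In \cite{Riesen} this is ruled out by writing Deligne's category as an ultraproduct of categories of modular representations \cite{Harman}. One then compares enveloping algebras and vertex algebras across the ultraproduct, applies a Feigin--Frenkel theorem in positive characteristic, and returns to generic rank by Nakayama's lemma.

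We look instead at the leading term of the linear map for the PBW filtration. In matrix language, it varies a product of traces by inserting one more matrix into one of the traces. This never produces the factor $\tr 1=\alpha$. The leading term is therefore the same complex matrix for every $\alpha$, and its kernel can be read off in large finite rank. This bounds the center from above in all ranks at once, and Molev's Segal--Sugawara vectors attain the bound.

Bounding a center by its leading terms is standard \cite[Chapter 3]{Frenkel}, and Etingof \cite[Section 3]{Etingof} describes the group invariants of such symmetric algebras in complex rank. What we add is that the condition of invariance under the current algebra is itself independent of the rank.

\subsection*{The $\cW$-side: comparison through Miura maps}

The $\cW$-algebra is generated by the coefficients of an operator $L$ of complex order. When the order is a positive integer, we may substitute for $L$ a product of first-order operators. This maps the $\cW$-algebra to the same Heisenberg PVA that receives the center under the Harish-Chandra projection. Generators of the two algebras have equal images, and the theorem follows. The ideas of interpolating Molev's vectors, of matching them with the coefficients of $L^{\pm1}$, and of checking brackets at integer ranks and parity on generators are all taken from \cite{Riesen}.

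\subsection*{Main theorem}

The following statement is proved in Theorems \ref{thm:iso} and \ref{thm:parity}, which also give the isomorphisms on generators. Taking $R$ to be $\C$, $\C[T]$ or $\C[T,T^{-1}]$ gives \cite[Theorems 11.1--11.4]{Riesen}, read as in Remark \ref{rem:conventions}.

\begin{maintheorem}
Let $R$ be a commutative $\C$-algebra and let $\alpha\in R$. There are isomorphisms of PVAs over $R$:
\begin{align}
\fr f_\alpha&:\fr z(\uhat{gl}_\alpha)\longrightarrow\cW(\fr{gl}_\alpha),\tag{Type $A$}\\
\fr f^B_\alpha&:\fr z(\uhat{so}_\alpha)\longrightarrow\cW(\fr{po}_{\alpha-1}),\tag{Type $B$}\\
\fr f^C_\alpha&:\fr z(\uhat{sp}_\alpha)\longrightarrow\cW(\fr{po}_{\alpha+1}).\tag{Type $C$}
\end{align}
They commute with base change and specialize to the Feigin--Frenkel isomorphisms for $\fr{gl}_n$, $\fr{so}_{2n+1}$ and $\fr{sp}_{2n}$. With $\Pi$ the parity anti-isomorphisms and $\nu$ the Cartan involution, they satisfy:
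\[
\Pi_\alpha\circ\fr f_\alpha=\fr f_{-\alpha}\circ\Pi_\alpha\circ\nu_\alpha,
\qquad
\Pi_{\alpha+1}\circ\fr f^C_\alpha=\fr f^B_{-\alpha}\circ\Pi_\alpha .
\]
\end{maintheorem}

\begin{remark}[Conventions]\label{rem:conventions}
Two definitions in \cite{Riesen} have to be amended for the theorem to hold. In both cases the reason is the relation $\lb{u_1}{u_1}=-s\lambda$ in $\cW(\fr{gl}_s)$, see \eqref{eq:u1}.
\begin{enumerate}
\item In Type $A$, the bracket on the center is defined there by varying the level along the Killing form. The generator $\phi_1$ that corresponds to $u_1$ is then central at every level, so its bracket would vanish. We vary the level along the trace form. For invertible $\alpha$, the two forms are proportional on $\fr{sl}_\alpha$ and differ on the scalar matrices.
\item The algebra $\cW(\fr{po}_s)$ is defined there as a quotient by a PVA ideal containing $u_1$. Such an ideal contains $s$. We divide by the differential ideal of the self-adjointness relations and use the usual folded bracket.
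\end{enumerate}
We also fix all scalar normalizations so that the finite-rank theorems hold as stated. After that there is no choice. On each side, ours is the only bracket that is polynomial in the rank and specializes to the finite-rank one, since the specializations are jointly injective by Lemma \ref{lem:interpolation} and \eqref{eq:compare}.
\end{remark}

\subsection*{Organization of the paper}

Sections \ref{sec:background} and \ref{sec:SS} define the center and its generators. Section \ref{sec:complete} contains the main step, the proof that they generate. Section \ref{sec:W} treats the $\cW$-side, and Section \ref{sec:final} proves the Main Theorem.

The theorems we quote all concern finite rank and characteristic zero. They are Weyl's fundamental theorems, the three statements in Theorem \ref{thm:finite}, and the Kupershmidt--Wilson theorem. Each of them, or its modular analogue, is also an input to \cite{Riesen}. We use no result of \cite{Riesen}.

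\part{The Center in Complex Rank}

\section{Interpolating Categories and Vacuum Modules}\label{sec:background}

Throughout, $R$ is a commutative $\C$-algebra and $\alpha\in R$. Every pair $(R,\alpha)$ is a base change of the \emph{generic} pair $(\C[T],T)$. We treat the three types together with the following notation, where $n\ge1$:
\[
\begin{array}{c|ccccc}
\text{Type}&G&\fr g&\text{classical ranks }N&\text{dual rank }\check\alpha&\text{degrees }I\\ \hline
A&\GL&\fr{gl}&n&\alpha&\{1,2,3,\dots\}\\
B&\Or&\fr{so}&2n+1&\alpha-1&\{2,4,6,\dots\}\\
C&\Sp&\fr{sp}&2n&\alpha+1&\{2,4,6,\dots\}
\end{array}
\]
The letter $N$ always denotes a classical rank.

\subsection{Diagrams}

Deligne's category $\cC_\alpha=\irep(G_\alpha,R)$ is generated by an object $V$ of dimension $\alpha$ and its dual $V^*$, with $V^*=V$ in Types $B$ and $C$ \cite{Deligne}. Morphisms between tensor words in $V,V^*$ have an $R$-basis of Brauer diagrams, which are walled in Type $A$. The map $\ev:V^*\ox V\to\one$ is a cap and $\coev:\one\to V\ox V^*$ is a cup. In Types $A$ and $B$, one composes diagrams by stacking them and replacing each closed loop by $\alpha$, and the braiding $c$ is the crossing. The superscript $\mathrm{Tw}$ means that the braiding of words of lengths $p,q$ is multiplied by $(-1)^{pq}$. In Type $C$ one sets $\irep(\Sp_\alpha,R)=\irep(\Or_{-\alpha},R)^{\mathrm{Tw}}$.

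The object $V\ox V^*$ is an algebra with product $\Id\ox\ev\ox\Id$ and trace $\tr=\ev\circ c$. In Type $A$, let $\ug=\ug_\alpha$ be this algebra with the commutator bracket. In Types $B$ and $C$, the crossing diagram $\tau$ is an anti-involution of $V\ox V$, and $\ug$ is the Lie subalgebra cut out by $\frac12(1-\tau)$.

Every object we use is a direct sum of summands of words, cut out by complex linear combinations of permutation diagrams. Infinite sums are taken in the Ind-completion. Stacking with a permutation diagram creates no loop. Hence, for such objects $X,Y$ with $X$ a finite sum:
\begin{equation}\label{eq:diag}
\Hom_{\cC_\alpha}(X,Y)=R\ox_\C\Dg(X,Y),
\end{equation}
where $\Dg(X,Y)$ is a space of complex linear combinations of diagrams that does not depend on $(R,\alpha)$.

For $(R,\alpha)=(\C,N)$ there is a symmetric tensor functor $\ssN:\cC_N\to\mathrm{Rep}(G_N)$ with $V\mapsto\C^N$ and $\ug\mapsto\fr g_N$. The fundamental theorems of invariant theory \cite{Weyl} say that, for fixed finite $X,Y$ and all large $N$, it gives a bijection:
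\begin{equation}\label{eq:weyl}
\Dg(X,Y)\xrightarrow{\ \sim\ }\Hom_{G_N}(\ssN X,\ssN Y).
\end{equation}
For a morphism $f$ in the generic category, let $f_N$ be the result of setting $T=N$ and applying $\ssN$.

\begin{lemma}[Interpolation]\label{lem:interpolation}
If $f_N=0$ for all $N$, then $f=0$.
\end{lemma}

\begin{proof}
We may assume that the source and target are finite. By \eqref{eq:diag} and \eqref{eq:weyl}, the coordinates of $f$ are polynomials in $T$ with infinitely many zeros.
\end{proof}

\subsection{The Center and Its Bracket}

Let $\fr a$ be an ordinary Lie algebra with an invariant symmetric form $\kappa$, and put $\fr a_-=t^{-1}\fr a[t^{-1}]$. Symmetrization identifies the vacuum module $U(\fr a_-)$ of level $\kappa$ with $S(\fr a_-)$. We grade $S(\fr a_-)$ by \emph{degree} and by \emph{weight}, where $\fr at^{-k}$ has degree $1$ and weight $k$. Consider the product of $U(\fr a_-)$, the translation $\pr=-d/dt$, the actions $\rho_r$ of $\fr at^r$, and the vertex algebra products $a_{(j)}b$. To compute any of these, one expands normally ordered products, moves the nonnegative modes to the vacuum, and symmetrizes again using the commutation relations. On inputs of fixed weights this is a finite procedure that does not depend on $\fr a$. It expresses the operation as a rational linear combination of composites of permutations, the Lie bracket and $\kappa$.

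Read in $\cC_\alpha$, these formulas define the affine vertex algebra on the object:
\[
S:=S(\ug_-),\qquad \ug_-=\bigoplus_{k\ge1}\ug\,t^{-k}.
\]
The part $S_w$ of weight $w$ is a finite object. The construction commutes with base change and with symmetric tensor functors, in particular with $\ssN$. By Lemma \ref{lem:interpolation} these two properties determine it. So it is independent of the formulas chosen and agrees with \cite[Section 4]{Riesen}.

We use the levels $\kappa_c+\varepsilon\beta$, where $\kappa_c$ is $-\frac12$ times the Killing form:
\begin{equation}\label{eq:levels}
\begin{array}{c|cc}
\text{Type}&\kappa_c(X,Y)&\beta(X,Y)\\ \hline
A&-\alpha\tr(XY)+\tr X\tr Y&-\tr(XY)\\[2pt]
B&-\frac12(\alpha-2)\tr(XY)&-\frac14\tr(XY)\\[2pt]
C&-\frac12(\alpha+2)\tr(XY)&-\frac14\tr(XY)
\end{array}
\end{equation}

\begin{definition}[The Center at the Critical Level]
With $\rho_r:\ug\ox S\to S$ taken at level $\kappa_c$, set:
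\[
\fr z_\alpha=\fr z(\uhat{g}_\alpha):=\{a\in\Hom(\one,S)\mid\rho_r\circ(\Id_{\ug}\ox a)=0\text{ for all }r\ge0\}.
\]
On $\Hom(\one,S)$ we consider the product of $U(\ug_-)$, the derivation $\pr$, and the bracket:
\[
\lb ab:=\sum_{j\ge0}\frac{\lambda^j}{j!}\,\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}a_{(j)}b,
\]
where $a_{(j)}b$ is computed at level $\kappa_c+\varepsilon\beta$. The sum is finite for reasons of weight.
\end{definition}

In finite rank these three operations give the usual PVA structure of $\fr z(\widehat{\fr g}_N)$, whose product is also the $(-1)$-st vertex product \cite{Frenkel}.

\begin{lemma}[The Generic Center]\label{lem:generic}
A generic morphism $a:\one\to S$ lies in $\fr z_T$ if and only if $a_N\in\fr z(\widehat{\fr g}_N)$ for all $N$. Moreover, $\fr z_T$ is a PVA over $\C[T]$, and each map $a\mapsto a_N$ is a PVA homomorphism.
\end{lemma}

\begin{proof}
For the first claim, apply Lemma \ref{lem:interpolation} to $\rho_r\circ(\Id\ox a)$. The maps $a\mapsto a_N$ respect the three operations, so $\fr z_T$ is closed under them. These maps are jointly injective, so the PVA axioms pass to $\fr z_T$.
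\end{proof}

\section{Segal--Sugawara Vectors}\label{sec:SS}

This section writes Molev's vectors as morphisms, following \cite{Riesen}, and states the finite-rank results that we need.

\subsection{Molev's Formulas}

For a permutation $\sigma\in\fr S_\ell$, let $E_\sigma:\one\to(V\ox V^*)^{\ox\ell}$ be $\coev^{\ox\ell}$ followed by the braiding that permutes the factors $V$, so that:
\[
\ssN(E_\sigma)=\sum_{i_1,\dots,i_\ell}E_{i_{\sigma(1)}i_1}\ox\cdots\ox E_{i_{\sigma(\ell)}i_\ell}.
\]
In Types $B$ and $C$ we compose further with $(1-\tau)^{\ox\ell}$. This replaces the matrix units $E_{ij}$ by the standard generators $F_{ij}$ of $\fr g_N$, taken for the antidiagonal form. For a partition $\mu$ of length $\ell$, let $E_\sigma[\mu]\in\Hom(\one,S)$ be obtained by placing the $k$-th factor in $\ug\,t^{-\mu_k}$ and multiplying in $U(\ug_-)$. Put:
\[
D(\mu)=\frac1{\ell!}\sum_{\sigma\in\fr S_\ell}\sgn(\sigma)E_\sigma[\mu],
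\qquad
P(\mu)=\frac1{\ell!}\sum_{\sigma\in\fr S_\ell}E_\sigma[\mu].
\]
Let $c_\mu$ be the number of permutations of cycle type $\mu$. For $m\in I$ define:
\begin{align}
\phi_m&=\sum_{\mu}c_\mu\,\frac{\ell!}{m!}\prod_{k=\ell}^{m-1}(\check\alpha-k)\;D(\mu)&&\text{in Types $A$ and $C$},\label{eq:phi}\\
\psi_m&=\sum_{\mu}c_\mu\,\frac{\ell!}{m!}\prod_{k=\ell}^{m-1}(\check\alpha+k)\;P(\mu)&&\text{in Types $A$ and $B$}.\label{eq:psi}
\end{align}
Both sums run over the partitions $\mu$ of $m$ whose length $\ell$ lies in $I$.

\subsection{The Finite-Rank Input}

Let $\fr h\subset\fr g_N$ be the diagonal Cartan subalgebra. Then $\pi_N=U(\fr h_-)$ is the algebra of differential polynomials in $x_1,\dots,x_n$, where $x_k=E_{kk}t^{-1}$ or $F_{kk}t^{-1}$. The form $\beta$ makes it a PVA:
\begin{equation}\label{eq:heis}
\lb{x_k}{x_l}=-\delta_{kl}\lambda\ \text{ in Type $A$},\qquad
\lb{x_k}{x_l}=-\tfrac12\delta_{kl}\lambda\ \text{ in Types $B$ and $C$}.
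\end{equation}
Define the \emph{Miura operator} $M_N=(\pr+y_{\check N})\cdots(\pr+y_1)$, where:
\[
(y_1,\dots,y_{\check N})=
\begin{cases}
(x_1,\dots,x_n)&\text{in Type $A$},\\
(x_1,\dots,x_n,-x_n,\dots,-x_1)&\text{in Type $B$},\\
(x_1,\dots,x_n,0,-x_n,\dots,-x_1)&\text{in Type $C$}.
\end{cases}
\]
The classical $\cW$-algebra $\cW({}^L\fr g_N)$ is the differential subalgebra of $\pi_N$ generated by the coefficients of $M_N$ \cite[Chapter 12]{MolevBook}. Applying operators to the constant $1$, put:
\[
e_m=\sum_{i_1>\dots>i_m}(\pr+y_{i_1})\cdots(\pr+y_{i_m})\,1,
\qquad
h_m=\sum_{i_1\le\dots\le i_m}(\pr+y_{i_1})\cdots(\pr+y_{i_m})\,1 .
\]
Finally, let $\chi_N:U((\fr g_N)_-)^{\fr h}\to\pi_N$ be the Harish-Chandra projection. It is reduction modulo the left ideal generated by the negative modes of the strictly lower triangular matrices.

\begin{theorem}[Known Results in Finite Rank]\label{thm:finite}
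The following hold for every $N$.
\begin{enumerate}
\item[(a)] \textup{(\cite{FF}; see \cite[Chapter 8]{Frenkel} and \cite[Section 13.1]{MolevBook}.)} The map $\chi_N$ restricts to an isomorphism of PVAs $\fr z(\widehat{\fr g}_N)\to\cW({}^L\fr g_N)$. This is the Feigin--Frenkel isomorphism.
\item[(b)] \textup{(\cite{CM,MolevBCD,MM}, in the form given by \cite[Theorems 2.1, 2.3 and their proofs]{MolevSS}.)} For $m\in I$, the vectors $(\phi_m)_N$ and $(\psi_m)_N$ lie in $\fr z(\widehat{\fr g}_N)$. Their images under $\chi_N$ are $e_m$ and $h_m$ respectively.
\item[(c)] \textup{(\cite{RT}; see \cite[Section 3.4]{Frenkel}.)} Let $p_1,\dots,p_n$ be free homogeneous generators of $S(\fr g_Nt^{-1})^{\fr g_N}$. Then the elements $\pr^kp_i$, $k\ge0$, freely generate the algebra of $\fr g_N[t]$-invariants in $S(\fr g_N[t,t^{-1}]/\fr g_N[t])$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) are usually stated for simple Lie algebras, and extend to $\fr{gl}_N=\fr{sl}_N\oplus\C$ by taking a tensor product. In (b), the references treat $\phi_m$ for $m\le\check N$. For $m>\check N$ both $e_m$ and $(\phi_m)_N$ vanish. Indeed, the product in \eqref{eq:phi} is zero if $\ell\le\check N$, and $D(\mu)_N=0$ if $\ell>\check N\ge N$.

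\section{Generators of the Center in Every Rank}\label{sec:complete}

We now come to the main step. Put $\xi_m=\phi_m$ in Types $A$ and $C$, and $\xi_m=\psi_m$ in Type $B$.

The \emph{symbol} of an element of $\Hom(\one,S)$ is its component of highest degree. The leading part of the product of $U(\ug_-)$ is the commutative product of $S$, and $\pr$ preserves the degree. For $r\ge0$ the map $\rho_r$ does not raise the degree. Its degree-preserving part $\bar\rho_r$ is the action by derivations given by:
\begin{equation}\label{eq:rhobar}
X\ox Yt^{-k}\longmapsto
\begin{cases}[X,Y]\,t^{r-k}&\text{if }r<k,\\0&\text{if }r\ge k.\end{cases}
\end{equation}
These facts are immediate in finite rank, so they hold for all $(R,\alpha)$ by Lemma \ref{lem:interpolation} and base change.

The commutative product and $\pr$ involve no caps. They therefore make $\Dg(\one,S)$ a differential algebra over $\C$ that is independent of $(R,\alpha)$. In \eqref{eq:phi} and \eqref{eq:psi}, only $\mu=(1^m)$ contributes in degree $m$, and its coefficient is $1$. So the symbol $\bar\xi_m$ of $\xi_m$ lies in $\Dg(\one,S)$ and is also independent of $(R,\alpha)$.

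Let $\mathsf X$ be the matrix with entries $E_{ij}t^{-1}$ or $F_{ij}t^{-1}$. Then $\ssN(\bar\xi_m)$ is the coefficient of $q^m$ in $\det(1+q\mathsf X)$ in Types $A$ and $C$, and in $\det(1-q\mathsf X)^{-1}$ in Type $B$. For the first $n$ values of $m\in I$, these are standard free generators of $S(\fr g_Nt^{-1})^{\fr g_N}$.

\begin{lemma}[No Closed Loops]\label{lem:noloops}
For every $(R,\alpha)$, the commutative monomials in the elements $\pr^k\bar\xi_m$, with $k\ge0$ and $m\in I$, form an $R$-basis of:
\[
\{a\in\Hom(\one,S)\mid\bar\rho_r\circ(\Id_{\ug}\ox a)=0\text{ for all }r\ge0\}.
\]
\end{lemma}

\begin{proof}
Fix a weight $w$. The part of weight $w$ of this module is the kernel of the $R$-linear map:
\[
\delta:R\ox\Dg(\one,S_w)\longrightarrow R\ox\bigoplus_{r=0}^{w}\Dg(\ug,S_{w-r}),
\qquad a\longmapsto\big(\bar\rho_r\circ(\Id_{\ug}\ox a)\big)_r .
\]
A diagram with source $\one$ consists of cups only. In \eqref{eq:rhobar} we have $[X,Y]=XY-YX$, and each of the two products is a single cap joining an end of $X$ to an end of $Y$. All other maps that make up $\bar\rho_r$ are combinations of permutations. Thus every stacked diagram in $\bar\rho_r\circ(\Id_{\ug}\ox a)$ has exactly one cap, and the strand through this cap begins at the source $\ug$. That strand is not closed. A closed loop would have to pass through a cap, so there is no closed loop.

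It follows that $\delta=\Id_R\ox\delta_0$ for a $\C$-linear map $\delta_0$ that does not depend on $(R,\alpha)$. Since $\C$ is a field, $\ker\delta=R\ox\ker\delta_0$.

To find $\ker\delta_0$, take $(R,\alpha)=(\C,N)$ with $N$ so large that $n\ge w$ and \eqref{eq:weyl} applies to the source and target of $\delta_0$. A $\fr g_N$-invariant in $S((\fr g_N)_-)$ is automatically $G_N$-invariant, because $G_N$ is connected or equals $\mathrm{SO}_N\times\{\pm1\}$. So $\ssN$ identifies $\ker\delta_0$ with the space of all $\fr g_N[t]$-invariants of weight $w$. By Theorem \ref{thm:finite}(c), the monomials of weight $w$ in the $\pr^k\bar\xi_m$ are a basis of $\ker\delta_0$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
For every $(R,\alpha)$, the natural map $R\ox_{\C[T]}\fr z_T\to\fr z_\alpha$ is bijective. The center $\fr z_\alpha$ is a PVA, and as a differential $R$-algebra it is freely generated by the $\xi_m$, $m\in I$.
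\end{theorem}

\begin{proof}
By Theorem \ref{thm:finite}(b) and Lemma \ref{lem:generic}, the monomials in the $\pr^k\xi_m$ lie in $\fr z_T$. By base change they lie in $\fr z_\alpha$. Their symbols are the monomials of Lemma \ref{lem:noloops}, so they are linearly independent over $R$.

Let $a\in\fr z_\alpha$ have degree $d$ and symbol $\bar a$. The component of degree $d$ of the equation $\rho_r\circ(\Id\ox a)=0$ is $\bar\rho_r\circ(\Id\ox\bar a)=0$. By Lemma \ref{lem:noloops}, we can subtract from $a$ a combination of our monomials and obtain a central element of smaller degree. By induction the monomials span $\fr z_\alpha$.

They are thus a basis for every $(R,\alpha)$, including the generic pair. The natural map sends this basis to itself and respects the three operations. So it is bijective, and $\fr z_\alpha$ inherits the PVA structure of $\fr z_T$.
\end{proof}

\part{Classical \texorpdfstring{$\cW$}{W}-Algebras in Complex Rank}

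\section{Adler Presentations and Miura Maps}\label{sec:W}

This section defines the $\cW$-algebras and maps them to $\pi_N$. A \emph{$\lambda$-bracket} here is only required to satisfy sesquilinearity and the two Leibniz rules. On an algebra of differential polynomials it can be prescribed freely on the generators, and a homomorphism of differential algebras preserves $\lambda$-brackets once it does so on generators. Skew-symmetry and the Jacobi identity will follow from Theorem \ref{thm:iso}.

\subsection{The Algebras \texorpdfstring{$\cW(\fr{gl}_s)$ and $\cW(\fr{po}_s)$}{W(gl) and W(po)}}

Let $s\in R$. Pseudodifferential operators are multiplied by the rule $\pr^s\circ f=\sum_{k\ge0}\binom sk f^{(k)}\pr^{s-k}$. Take differential indeterminates $u_1,u_2,\dots$, and define $L=L_s$ and $H_m$ by:
\[
L=\pr^s+\sum_{m\ge1}u_m\pr^{s-m},\qquad
L^{-1}=\pr^{-s}+\sum_{m\ge1}(-1)^mH_m\pr^{-s-m}.
\]
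For $F$ of order in $-s+\mathbb Z$, the Adler map is:
\[
A_L(F)=(LF)_+L-L(FL)_+=L(FL)_--(LF)_-L .
\]
The subscripts denote the parts with nonnegative and negative powers of $\pr$. The second expression shows that $A_L(F)$ has order at most $s-1$.

\begin{definition}[The Algebra $\cW(\fr{gl}_s)$]
For a further differential indeterminate $f$, define differential operators $K_{ij}(\pr)$ by:
\[
A_L(\pr^{i-1-s}\circ f)=\sum_{j\ge1}\big(K_{ij}(\pr)f\big)\,\pr^{s-j}.
\]
Then $\cW(\fr{gl}_s)$ is the algebra of differential polynomials in the $u_m$ over $R$, with $\lb{u_i}{u_j}=K_{ij}(\lambda)$.
\end{definition}

This is the bracket of \cite{KZ}, written as in \cite{DSKV,Riesen}. For example, $A_L(\pr^{-s}\circ f)=fL-L\circ f$, and so:
\begin{equation}\label{eq:u1}
\lb{u_1}{u_1}=-s\lambda .
\end{equation}

The adjoint of a monic operator $Q=\sum_{k\ge0}q_k\pr^{s-k}$ is $Q^*=\sum_k(-1)^k\pr^{s-k}\circ q_k$. We have $Q^{**}=Q$ and $(Q_1Q_2)^*=Q_2^*Q_1^*$, since these identities are polynomial in the orders and hold for integer orders. Let $\theta$ be the involution of the differential algebra $\cW(\fr{gl}_s)$ with $\theta(L)=L^*$, and put:
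\[
w_m=\tfrac12\big(u_m+(-1)^m\theta(u_m)\big),\qquad\text{so that}\qquad\theta(w_m)=(-1)^mw_m .
\]
The difference $w_m-u_m$ involves only the $u_k$ with $k<m$. Hence the $w_m$ are free differential generators. The relation $L=L^*$ says exactly that $w_m=0$ for odd $m$.

\begin{definition}[The Algebra $\cW(\fr{po}_s)$]
Let $\cW(\fr{po}_s)$ be the quotient of $\cW(\fr{gl}_s)$ by the differential ideal generated by the $w_m$ with $m$ odd. It is freely generated by the $w_m$ with $m$ even. The bracket of two of these generators is defined to be the image of their bracket in $\cW(\fr{gl}_s)$.
\end{definition}

This is the folding construction, see \cite{FRS,MR}. We write $\cW_s$ for $\cW(\fr{gl}_s)$ in Type $A$ and for $\cW(\fr{po}_s)$ in Types $B$ and $C$. All formulas above are polynomial in $s$, so $\cW_{\check\alpha}=R\ox_{\C[T]}\cW_{\check T}$.

\begin{lemma}[Free Generators]\label{lem:generators}
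Each of the families $(u_m)_{m\in I}$ and $(H_m)_{m\in I}$ freely generates $\cW_s$ as a differential $R$-algebra.
\end{lemma}

\begin{proof}
The equation $LL^{-1}=1$ shows that $u_m+(-1)^mH_m$ involves only the $u_k$ with $k<m$. Thus each of $u_m$ and $H_m$ equals $\pm w_m$ plus a differential polynomial in the $w_k$ with $k<m$. This remains true after the odd $w_k$ are set to zero.
\end{proof}

\subsection{The Miura Maps}

\begin{prop}\label{prop:miura}
For every $N$, the substitution $L\mapsto M_N$ defines a homomorphism of differential algebras $\Mi_N:\cW_{\check N}\to\pi_N$ that preserves $\lambda$-brackets. It satisfies $\Mi_N(u_m)=e_m$ and $\Mi_N(H_m)=h_m$.
\end{prop}

\begin{proof}
Put $s=\check N$. Let $\cP$ be the PVA of differential polynomials in $v_1,\dots,v_s$ with $\lb{v_k}{v_l}=-\delta_{kl}\lambda$. Define $\eta:\cW(\fr{gl}_s)\to\cP$ by:
\[
\eta(L)=(\pr+v_s)\cdots(\pr+v_1).
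\]
The Kupershmidt--Wilson theorem \cite{KW}, in the form \cite[Theorem 2.23]{DSKV}, states that $\eta\lb{u_i}{u_j}=\lb{\eta u_i}{\eta u_j}$ for $i,j\le s$. For $j>s$ both sides vanish, since $A_{\eta(L)}(F)$ is a differential operator. For $i>s$ both sides vanish, since $A_{\eta(L)}(F)=0$ when $F$ is a differential operator. So $\eta$ preserves brackets. In Type $A$ we have $\Mi_N=\eta$.

In Types $B$ and $C$, let $\theta$ act on $\cP$ by $v_k\mapsto-v_{s+1-k}$. Then $\eta\theta=\theta\eta$, because $\eta(L)^*=(\pr-v_1)\cdots(\pr-v_s)$. Use the following coordinates on $\cP$:
\[
x_k=\tfrac12(v_k-v_{s+1-k})\quad(k\le n),\qquad z_k=\tfrac12(v_k+v_{s+1-k})\quad(k\le s-n).
\]
The $x_k$ are fixed by $\theta$ and satisfy \eqref{eq:heis}, so they generate a copy of $\pi_N$. The $z_k$ change sign. Let $J$ be the differential ideal they generate, and let $p\mapsto p_0$ be the projection $\cP=\pi_N\oplus J\to\pi_N$. It sends $v_k$ to $y_k$ and kills every $p$ with $\theta p=-p$. So $a\mapsto\eta(a)_0$ descends to the required map $\Mi_N$ on $\cW(\fr{po}_s)$.

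If $p$ and $q$ are $\theta$-invariant, then $p-p_0$ and $q-q_0$ lie in $J^2$. By the Leibniz rules, a bracket with one argument in $J^2$ has its coefficients in $J$. Hence $\lb pq_0=\lb{p_0}{q_0}$. Taking $p=\eta(w_i)$ and $q=\eta(w_j)$ with $i,j$ even shows that $\Mi_N$ preserves brackets.

Finally, for $Q=\sum_k q_k\pr^k$ we have $\sum_kq_k\zeta^k=Q(\zeta+\pr)\,1$, where $\zeta$ is a central variable and we expand in $\zeta^{-1}$. The substitution $\pr\mapsto\zeta+\pr$ is multiplicative. For $Q=M_N$ and $Q=M_N^{-1}$ we therefore obtain:
\begin{align*}
(\zeta+\pr+y_s)\cdots(\zeta+\pr+y_1)\,1&=\sum_{m\ge0}e_m\zeta^{s-m},\\
(\zeta+\pr+y_1)^{-1}\cdots(\zeta+\pr+y_s)^{-1}\,1&=\sum_{m\ge0}(-1)^mh_m\zeta^{-s-m}.
\end{align*}
This gives the images of $u_m$ and $H_m$.
\end{proof}

The map $\Mi_N$ kills the $u_m$ with $m>\check N$ and sends the others to the coefficients of $M_N$. It is thus the specialization of $\cW_{\check N}$ onto the finite-rank algebra $\cW({}^L\fr g_N)$.

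\part{The Duality}

\section{Proof of the Main Theorem}\label{sec:final}

\subsection{The Isomorphism}

\begin{theorem}[Feigin--Frenkel Duality in Complex Rank]\label{thm:iso}
In each type and for every $(R,\alpha)$, the algebra $\cW_{\check\alpha}$ is a PVA, and there is an isomorphism of PVAs $\fr f_\alpha:\fr z_\alpha\to\cW_{\check\alpha}$ such that, for $m\in I$:
\[
\fr f_\alpha(\phi_m)=u_m\ \text{ in Types $A$ and $C$},\qquad
\fr f_\alpha(\psi_m)=H_m\ \text{ in Types $A$ and $B$}.
\]
These isomorphisms commute with base change. For $(R,\alpha)=(\C,N)$ they satisfy $\Mi_N\circ\fr f_N=\chi_N\circ\ssN$.
\end{theorem}

\begin{proof}
We begin with the generic pair. By Theorem \ref{thm:complete} and Lemma \ref{lem:generators}, there is an isomorphism of differential $\C[T]$-algebras $\fr f_T:\fr z_T\to\cW_{\check T}$ that sends $\xi_m$ to $u_m$ in Types $A$ and $C$, and to $H_m$ in Type $B$. For all $N$ and all $a\in\fr z_T$ we have:
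\begin{equation}\label{eq:compare}
\Mi_N\big(\fr f_T(a)|_{T=N}\big)=\chi_N(a_N).
\end{equation}
Indeed, both sides are homomorphisms of differential algebras that send $T$ to $N$. They agree on each $\xi_m$ by Theorem \ref{thm:finite}(b) and Proposition \ref{prop:miura}.

For $a,b\in\fr z_T$ consider:
\[
\Delta=\lb ab-\fr f_T^{-1}\lb{\fr f_Ta}{\fr f_Tb}\in\fr z_T[\lambda].
\]
Both $\chi_N$ and $\Mi_N$ preserve brackets. By \eqref{eq:compare}, the map $\chi_N$ therefore sends the specializations of both terms to $\lb{\chi_N(a_N)}{\chi_N(b_N)}$. Since $\chi_N$ is injective on the center, $\Delta_N=0$ for all $N$. By Lemma \ref{lem:interpolation}, $\Delta=0$. So $\fr f_T$ preserves brackets, and $\cW_{\check T}$ is a PVA because $\fr z_T$ is. In Type $A$, the same argument applied to $\psi_m-\fr f_T^{-1}(H_m)\in\fr z_T$ gives $\fr f_T(\psi_m)=H_m$.

For general $(R,\alpha)$, put $\fr f_\alpha=\Id_R\ox\fr f_T$, using Theorem \ref{thm:complete}. The last claim is \eqref{eq:compare}, since $\fr z_T\to\fr z_N$ is surjective.
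\end{proof}

\subsection{Parity}

We first define the maps in the parity statement. On the $\cW$-side, let $\Pi_s:\cW_s\to\cW_{-s}$ be the homomorphism of differential algebras with $L_s\mapsto L_{-s}^{-1}$, that is:
\begin{equation}\label{eq:Wparity}
\Pi_s(u_m)=(-1)^mH_m .
\end{equation}
It is defined on $\cW(\fr{po}_s)$ because the inverse of a self-adjoint operator is self-adjoint.

On the affine side, the parity functors are the symmetric tensor equivalences that fix $V$, $V^*$, $\ev$ and $\coev$ \cite{Deligne}:
\[
\Pi_\alpha:\irep(\GL_\alpha,R)\to\irep(\GL_{-\alpha},R)^{\mathrm{Tw}},\qquad
\Pi_\alpha:\irep(\Sp_\alpha,R)\to\irep(\Or_{-\alpha},R)^{\mathrm{Tw}}.
\]
The first sends each diagram to itself up to sign, and the second is the identity. In both cases the target has dual rank $-\check\alpha$.

In Type $A$, exchanging $V$ and $V^*$ in all diagrams is a symmetric tensor automorphism of $\cC_\alpha$. It takes $\ug$ to $V^*\ox V$, and $-c:V^*\ox V\to\ug$ is an isomorphism of Lie algebras. Together they induce the Cartan involution $\nu_\alpha$ of $\Hom(\one,S)$, which in finite rank comes from $E_{ij}\mapsto-E_{ji}$.

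\begin{lemma}\label{lem:parity}
The map $\nu_\alpha$ restricts to a PVA automorphism of $\fr z_\alpha$. The functor $\Pi_\alpha$ induces an anti-isomorphism of centers, that is, an isomorphism of differential algebras that changes the sign of the bracket. For $m\in I$:
\[
\Pi_\alpha\nu_\alpha(\phi_m)=(-1)^m\psi_m\ \text{ in Type $A$},\qquad
\Pi_\alpha(\phi_m)=\psi_m\ \text{ from Type $C$ to Type $B$}.
\]
\end{lemma}

\begin{proof}
The isomorphism $-c$ preserves the forms $\tr(XY)$ and $\tr X\tr Y$, and hence every level $\kappa_c+\varepsilon\beta$. So $\nu_\alpha$ is a PVA automorphism by functoriality. It replaces $E_\sigma$ by $(-1)^\ell E_{\sigma^{-1}}$, so $\nu_\alpha D(\mu)=(-1)^\ell D(\mu)$.

On words of even length the twist does not change the braiding. Thus $\Pi_\alpha$ takes the Lie algebra $\ug$ and the object $S$ to those of the untwisted target. It takes $\tr=\ev\circ c$ to $-\tr$. By \eqref{eq:levels}, it takes $\kappa_c+\varepsilon\beta$ in rank $\alpha$ to $\kappa_c-\varepsilon\beta$ in rank $-\alpha$. So it induces an anti-isomorphism of centers. It also takes $E_\sigma$ to $\sgn(\sigma)E_\sigma$, and hence $D(\mu)$ to $P(\mu)$.

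The formulas now follow from \eqref{eq:phi}, \eqref{eq:psi} and the identity:
\[
(-1)^\ell\prod_{k=\ell}^{m-1}(\check\alpha-k)=(-1)^m\prod_{k=\ell}^{m-1}(-\check\alpha+k),
\]
since $\ell$ and $m$ are even in Type $C$.
\end{proof}

\begin{theorem}[Compatibility with Parity]\label{thm:parity}
For every $(R,\alpha)$ we have:
\[
\Pi_\alpha\circ\fr f_\alpha=\fr f_{-\alpha}\circ\Pi_\alpha\circ\nu_\alpha\ \text{ in Type $A$},
\qquad
\Pi_{\alpha+1}\circ\fr f^C_\alpha=\fr f^B_{-\alpha}\circ\Pi_\alpha .
\]
In particular, $\Pi_s:\cW_s\to\cW_{-s}$ is an anti-isomorphism of PVAs for every $s\in R$.
\end{theorem}

\begin{proof}
All the maps are homomorphisms of differential $R$-algebras, and the $\phi_m$ generate the source. By Theorem \ref{thm:iso}, Lemma \ref{lem:parity} and \eqref{eq:Wparity}, both sides of each identity send $\phi_m$ to $(-1)^mH_m$. The identities then express $\Pi_s$ as a composite of isomorphisms and one anti-isomorphism.
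\end{proof}

\end{document}
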